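\documentclass[aps,pra,groupedaddress]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Separability Thresholds for Random Multi-Mode Gaussian States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the separability of Gaussian states whose covariance matrix is a large orthogonally invariant random matrix, for example a Wishart matrix with Marchenko-Pastur spectrum. For two parties we find the exact threshold, which coincides with the threshold of the uncertainty relation. For three or more parties of comparable size we prove that the thresholds differ: in a window of positive width the typical state is separable across every cut but is not fully separable. For $k$ equal parties, full separability approaches classicality at the rate $k^{-2/5}$, and we compute the constant.
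\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a quantum state is separable is NP-hard in general \cite{gur}. The standard test is positivity of the partial transpose (PPT) \cite{peres,hor}. For Gaussian states it is exact when one of two parties holds a single mode \cite{simon,ww}, but it misses entanglement when each holds two \cite{ww}. With three parties, a Gaussian state can be separable across every cut without being fully separable \cite{g3}. A given covariance matrix can be tested by an iteration \cite{g2} or a semidefinite program \cite{he}. These procedures do not say what happens typically when the number of modes is large.

In finite dimensions, random matrix theory answers such questions. A random state on $\mathbb{C}^d\otimes\mathbb{C}^d$ becomes PPT when its environment has dimension about $4d^2$ \cite{aub}, but it becomes separable only at $d^3$, up to logarithmic factors \cite{asy}.

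For Gaussian states, Chaitanya, Ghosh and Srinivasan \cite{cgs} proposed that separability holds exactly when the eigenvalues of the partially transposed covariance matrix follow the Marchenko-Pastur law. This cannot hold for individual states. The vacuum is separable and has a flat spectrum. Moreover, the eigenvalues are unchanged by partial transposition and by passive optics, although the latter can create entanglement \cite{wep}. What is known is that a state remains separable under all passive transformations exactly when its two smallest eigenvalues have product at least one, in units of the vacuum \cite{wep,lsa}.

The proposal of \cite{cgs} becomes a well-posed question when the eigenvectors are random. The closest work on that question is by Lepp\"aj\"arvi, Nechita and Sengupta \cite{lns}. For a shifted Gaussian orthogonal ensemble (GOE) they found the shift required by the uncertainty relation, and showed that the resulting states are asymptotically almost PPT. They examined separability numerically. To our knowledge, separability has not been determined in the range where the random matrix describes a state but has eigenvalues below the vacuum level.

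In this paper we treat that range for orthogonally invariant ensembles with a square-root lower edge. We obtain a necessary and sufficient condition for bipartite separability, away from the threshold itself, in terms of the limiting eigenvalue distribution. We then classify the partitions into any number of parties for which the same condition remains exact, and those for which separability reduces to classicality. Sections II and III collect the tools, and Section IV contains the theorem, its proof and its Marchenko-Pastur form.

\section{Random Matrix Theory}

Let $V_n$ be random real symmetric $2n\times2n$ matrices. We call the ensemble \emph{regular} if the following hold.
\begin{enumerate}[(i)]
\item The law of $V_n$ is invariant under conjugation by $O(2n)$.
\item In probability, the eigenvalue distribution converges to a measure $\mu$ whose support is an interval $[a,b]$, and the extreme eigenvalues converge to $a$ and $b$.
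\item Near $a$, the measure $\mu$ has a density asymptotic to $c\sqrt{x-a}$, with $c>0$.
\end{enumerate}
For $\omega<a$ put $G(\omega)=\int(x-\omega)^{-1}d\mu(x)$. As $\omega\uparrow a$, condition (iii) gives $G(\omega)\to G_a<\infty$ and $G'(\omega)\to\infty$.

A shifted GOE is regular. So is the Wishart ensemble, by the following classical result.

\medskip
\noindent\textbf{Theorem A} \cite{mp,bs}. \textit{Let $\Xi$ be a $2n\times L$ matrix of independent standard real Gaussians, with $2n/L\to r\in(0,1)$, and let $s>0$. Then $V_n=(s/L)\Xi\Xi^T$ satisfies (ii), with}
\begin{equation}\label{mp}
d\mu=\frac{\sqrt{(x-a)(b-x)}}{2\pi rsx}\,dx,\qquad a,b=s(1\mp\sqrt r)^2,\qquad
\omega=\frac{s}{1+rsG(\omega)}-\frac1{G(\omega)} .
\end{equation}

We need the joint limit of $V_n$ and deterministic matrices. A tuple of matrices converges \emph{strongly} if the normalized trace and the operator norm of every $*$-polynomial in the tuple converge to those of the limiting operators.

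\medskip
\noindent\textbf{Theorem B} \cite[Sec.~4]{fsw}. \textit{Suppose that a tuple of deterministic matrices converges strongly. Then, almost surely, this tuple together with a normalized GOE matrix converges strongly. The limit of the GOE matrix is a semicircular element free from the limit of the tuple.}
\medskip

This transfers to regular ensembles by the coupling of \cite{cm}. Give $V_n$ the eigenvectors of a GOE matrix $\Theta_n$ that is independent of the eigenvalues of $V_n$, with both spectra in increasing order. Let $\varphi$ be the nondecreasing map, constant outside $[-2,2]$, that carries the semicircle law to $\mu$. By (ii), $\varphi$ is continuous and $\|V_n-\varphi(\Theta_n)\|\to0$ in probability. The quantity we study is Lipschitz in operator norm, so we may and do take $V_n=\varphi(\Theta_n)$. Strong convergence extends to continuous functions. It also extends to matrix coefficients of fixed size, since injective $*$-homomorphisms are completely isometric.

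The limits live in a von Neumann algebra $\M$ with faithful normal trace $\tau$. It is generated by an element $v$ with law $\mu$ and a finite-dimensional commutative algebra $\D$ that is free from $v$. We write
\[
T^\circ=T-\tau(T),\qquad \ip{S}{T}=\tau(S^*T),\qquad \|T\|_2=\ip TT^{1/2},
\]
and let $\M$ act on $L^2(\M)$ from the left. A \emph{$v$-letter} is a function of $v$ with trace zero, and a \emph{$\D$-letter} is an element of $\D$ with trace zero. A \emph{word} is a product of letters of alternating types. Words and $1$ span $L^2(\M)$. By freeness, words with different patterns of types are orthogonal, and the inner product of two words with the same pattern is the product of the inner products of their letters.

Let $Q$ project onto the closed span of $1$ and the words beginning with a $\D$-letter. Let $Q'$ project onto the closed span of $1$ and the words beginning with a $v$-letter. Then
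\begin{equation}\label{QQ}
Qf(v)Q=\tau(f(v))Q,\qquad Q'dQ'=\tau(d)Q'\quad(d\in\D),\qquad Q+Q'\ge1 .
\end{equation}
The next two estimates are of a familiar kind; compare \cite{leh} and \cite{voi}.

\medskip
\noindent\textbf{Lemma 1.} \textit{(a) Let $T$ be a positive invertible matrix with entries in $W^*(v)$ such that $(\tau\otimes{\rm id})(T^{-1})=g\cdot1$. Then $T\ge g^{-1}Q$. The same holds with $\D$ and $Q'$ in place of $W^*(v)$ and $Q$.}

\textit{(b) Let $e_1,\dots,e_K\in\D$ be mutually orthogonal projections of trace $1/K$, let $\alpha\mapsto\bar\alpha$ be a permutation, and let $F$ be a self-adjoint $v$-letter. Then}
\[
\Big\|\sum_\alpha e_\alpha Fe_{\bar\alpha}\Big\|\le \frac{\|F\|}K+\frac{2\|F\|_2}{\sqrt K}.
\]

\noindent\textit{Proof.} (a) We have $QT^{-1}Q=gQ$. Hence $\|T^{-1/2}Q\|^2=g$, and so $T^{-1/2}QT^{-1/2}\le g$.

(b) By (\ref{QQ}), $F=Q'F_0Q'+Q'FQ+QFQ'$ with $F_0=(1-Q)F(1-Q)$, and $\|FQ\|=\|F\|_2$. The row $(e_\alpha Q')_\alpha$ has norm $K^{-1/2}$ and the row $(e_\alpha)_\alpha$ has norm $1$. Write each of the three sums as a row times a diagonal matrix times a column. \qed

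\section{Gaussian States}

We normalize the covariance matrix of the vacuum to the identity. Let $\Omega$ be the symplectic form of $n$ modes and put $J=i\Omega$, a Hermitian unitary. A real symmetric $V$ is the covariance matrix of a Gaussian state exactly when it obeys the uncertainty relation $V\ge J$. By complex conjugation this is equivalent to $V\ge-J$.

Let $\pi$ be a partition of the modes among parties. Let $P_j$ project onto the quadratures of party $j$, and put $J_j=P_jJ$. The state is fully separable exactly when $V\ge\sum_j\gamma_j$ for some real symmetric $\gamma_j=P_j\gamma_jP_j$ with $\gamma_j\ge J_j$. This is the criterion of Werner and Wolf \cite{ww}; see \cite{he,yang} for several parties. We therefore define the \emph{separability margin}
\begin{equation}\label{margin}
m_\pi(V)=\max\Big\{t:\ V-t\ge\sum_j\gamma_j\ \text{ for some such }\gamma_j\Big\}.
\end{equation}
The matrix $V$ describes a fully separable state if and only if $m_\pi(V)\ge0$. When the margin is negative, $-m_\pi(V)$ is the least isotropic noise that must be added to reach such a state. The margin is $1$-Lipschitz in operator norm and does not decrease when parties are merged. It satisfies
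\begin{equation}\label{trivial}
\lambda_{\min}(V)-1\le m_\pi(V)\le\lambda_{\min}(V-J).
\end{equation}
The left side is nonnegative exactly when the state is classical, that is, a mixture of coherent states.

The following bound combines the dual program of \cite{he} with Jordan's lemma on two reflections. The same combination of duality and two-dimensional blocks was used for joint measurability in \cite{wpf}.

\medskip
\noindent\textbf{Lemma 2.} \textit{Split the modes into sets $0,1,2$, with matrices $P_j,J_j$ as above. Suppose that each of the sets $1$ and $2$ lies within a single party of $\pi$. Then}
\[
m_\pi(V)\ge\min_{w_1,w_2}\lambda_{\min}\big((V-P_0)\otimes1-J_1\otimes w_1-J_2\otimes w_2\big),
\]
\textit{where $w_1,w_2$ range over the Hermitian unitary $2\times2$ matrices.}

\medskip
\noindent\textit{Proof.} In (\ref{margin}) use sums of the form $P_0+\gamma_1+\gamma_2$. The minimax theorem gives
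\[
m_\pi(V)\ge\min_Z\Big[\tr Z(V-P_0)-\sum_{j=1,2}\inf_{\gamma_j}\tr Z\gamma_j\Big],
\]
where $Z$ ranges over real density matrices. Put $\xi=Z^{1/2}$. If $Z>0$, bring $P_jZP_j$ to Williamson form $SDS^T$ and take $\gamma_j=(SS^T)^{-1}$ on that block. This shows that $\inf\tr Z\gamma_j\le\tr D=\tr|\xi J_j\xi|$. For singular $Z$ the same bound follows from $Z+\delta$ as $\delta\downarrow0$.

Choose Hermitian unitaries $w_j$ with $\tr|\xi J_j\xi|=\tr(\xi J_j\xi w_j^T)$. The bracket is then at least the expectation of $(V-P_0)\otimes1-\sum_jJ_j\otimes w_j$ in $\xi$, regarded as a unit vector in $\mathbb{C}^{2n}\otimes\mathbb{C}^{2n}$. By Jordan's lemma, $w_1$ and $w_2$ split simultaneously into blocks of size at most two. \qed
\medskip

Now suppose that there are $k$ parties, with $k$ fixed, whose fractions of the modes tend to $p_1,\dots,p_k>0$. By Section II, $(V_n,P_j,J_j)$ converges strongly to a tuple $(v,P_j,J_j)$ in $\M$. The algebra $\D$ is spanned by the projections $(P_j\pm J_j)/2$, which have trace $p_j/2$. Let $m_\infty$ be the largest $t$ for which there are self-adjoint $\gamma_j\in P_j\M P_j$ with
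\begin{equation}\label{limit}
\gamma_j\ge\pm J_j,\qquad v-t\ge\sum_j\gamma_j .
\end{equation}
The maximum exists by weak$^*$ compactness, since $0\le\gamma_j\le v-t$.

\medskip
\noindent\textbf{Lemma 3.} \textit{Almost surely, $\limsup_n m_{\pi}(V_n)\le m_\infty$.}

\medskip
\noindent\textit{Proof.} The optimal matrices $\gamma_j$ in (\ref{margin}) are bounded uniformly in $n$. Form the tracial ultraproduct along a subsequence that attains the upper limit. It contains a copy of $\M$ and a solution of (\ref{limit}) with $t$ equal to that limit. The trace-preserving conditional expectation onto $\M$ maps this solution to one in $\M$. \qed

\section{Result}

For $\omega<a$ define $\beta(\omega)\in(0,1)$ and $z(\omega)$ by
\[
G(\omega)=\frac{\beta}{1-\beta^2},\qquad z(\omega)=\omega-\beta(\omega).
\]
The eigenvalue distribution $\mu$ determines two numbers,
\begin{equation}\label{tq}
t_Q=\sup_{\omega<a}z(\omega),\qquad t_C=a-1 .
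\end{equation}
Letting $\omega\uparrow a$ shows that $t_C<t_Q$. We shall see that these are the limits of the two sides of (\ref{trivial}). Thus the sign of $t_Q$ decides whether $V_n$ is a state, and the sign of $t_C$ decides whether it is classical.

Let $\pi_n$ be deterministic partitions, with any number of parties. The lower and upper limits of the margin in probability are
\[
m^-=\sup\{t:\Pr[m_{\pi_n}(V_n)\ge t]\to1\},\qquad
m^+=\inf\{t:\Pr[m_{\pi_n}(V_n)\le t]\to1\}.
\]

\noindent\textbf{Theorem.} \textit{Let $V_n$ be a regular ensemble. Suppose that the fractions of the modes held by the two largest parties converge to $p_1\ge p_2\ge0$. Then $t_C\le m^-\le m^+\le t_Q$, and the following hold.}
\begin{enumerate}[(i)]
\item \textit{If $p_1+p_2=1$, in particular for two parties, the margin converges to $t_Q$. Otherwise $m^+<t_Q$.}
\item \textit{If $p_1=0$, the margin converges to $t_C$. Otherwise $m^->t_C$.}
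\item \textit{For $k$ parties whose fractions all tend to $1/k$,}
\[
m^\pm=t_C+\Big(\frac57+o(1)\Big)\left(\frac{15}{8c\,(1+2G_a)\,k}\right)^{2/5}\qquad(k\to\infty).
\]
\end{enumerate}

\noindent\textit{Proof.} Steps 1 and 2 treat two parties, Step 3 treats three, and Steps 4 and 5 treat many. In Steps 1--3 we write $g=G(\omega)$, and a dot denotes $d/d\omega$.

\medskip
\noindent\textbf{Step 1. A lower bound from the two largest parties.}
Let $p_1>0$ and fix $p_0$ with $1-p_1-p_2<p_0<1$. Choose the sets in Lemma 2 with positive limiting fractions, that of set $0$ being $p_0$. If $p_2=0$, take both sets $1$ and $2$ inside the largest party. In $\M\otimes M_2$, the element
\[
A=P_0\otimes1+J_1\otimes w_1+J_2\otimes w_2
\]
is a self-adjoint unitary with $(\tau\otimes{\rm id})(A)=p_0\cdot1$, whatever $w_1$ and $w_2$ are. Hence
\[
(\tau\otimes{\rm id})\big[(\beta^{-1}-A)^{-1}\big]=\frac{\beta(1+p_0\beta)}{1-\beta^2}=:\tilde g\ \ge g .
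\]
Lemma 1(a) gives $v-\omega\ge Q/\tilde g$ and $\beta^{-1}-A\ge Q'/\tilde g$. Adding these and using $Q+Q'\ge1$, we obtain
\begin{equation}\label{lower}
v-A\ \ge\ \omega-\frac1\beta+\frac1{\tilde g}\ =\ \omega-\frac{p_0+\beta}{1+p_0\beta}.
\end{equation}
The eigenvalue in Lemma 2 is Lipschitz in $(w_1,w_2)$, uniformly in $n$. Strong convergence on finite nets therefore shows that $m^-$ is at least the right side of (\ref{lower}).

If $p_1+p_2=1$, let $p_0\downarrow0$ to get $m^-\ge t_Q$. For any $p_1>0$, let $\omega\uparrow a$. Since $G_a<\infty$, the limit of $\beta$ is less than $1$, and so $m^->a-1$.

\medskip
\noindent\textbf{Step 2. The edge of the uncertainty relation.}
Let $A$ be any self-adjoint unitary of trace zero that is free from $v$, and put $H=v-A$. The argument for (\ref{lower}), with $\D={\rm span}\{1,A\}$ and $p_0=0$, gives $H\ge t_Q$. Define the $v$-letter
\[
x=g^{-1}(v-\omega)^{-1}-1 .
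\]
Then $\dot g=g^2(1+\|x\|_2^2)$, and differentiating $g=\beta/(1-\beta^2)$ gives
\[
\dot z=\frac{1-\beta^2\|x\|_2^2}{1+\beta^2}.
\]
The product $\beta\|x\|_2$ tends to $0$ as $\omega\to-\infty$ and to $\infty$ as $\omega\uparrow a$. Let $\omega_*<a$ be the first point at which it equals $1$. For $\omega<\omega_*$ we have $z(\omega)<z(\omega_*)\le t_Q$, so $R=(H-z)^{-1}$ exists.

We expand $R$ as in Haagerup's treatment of free convolution \cite{haa}. Since $1/g=1/\beta-\beta$,
\[
H-z=\frac1g\big[(1+x)^{-1}+(1+\beta A)^{-1}-1\big]=\frac1g(1+x)^{-1}(1-\beta xA)(1+\beta A)^{-1}.
\]
Also $\|(\beta xA)^\nu\|_2=(\beta\|x\|_2)^\nu$. Therefore, for $\omega<\omega_*$ and with convergence in $L^2$,
\begin{equation}\label{series}
R=g\,(1+\beta A)\sum_{\nu\ge0}(\beta xA)^\nu\,(1+x).
\end{equation}
This is $g$ times the sum of all alternating products of $x$ and $\beta A$, including the empty product. In particular $\tau(R)=g$. From $\dot R=\dot zR^2$ we get
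\begin{equation}\label{R2}
\tau(R^2)=\dot g/\dot z ,
\end{equation}
which diverges as $\omega\uparrow\omega_*$. Hence $\min{\rm spec}\,H=z(\omega_*)=t_Q$. Taking $A=J$ shows that $\lambda_{\min}(V_n-J)\to t_Q$, and (\ref{trivial}) gives $t_C\le m^-\le m^+\le t_Q$. Together with Step 1, this proves the first statement of (i) and the second statement of (ii).

\medskip
\noindent\textbf{Step 3. The gap for three parties.}
If $p_1+p_2<1$, the parties can be merged into three groups with positive limiting fractions. Indeed, keep apart those of the two largest parties that have a positive fraction, and divide the other parties evenly among the remaining groups. By Lemma 3, it suffices to show that (\ref{limit}) has no solution for $t=t_Q$, $k=3$ and arbitrary fractions $p_1,p_2,p_3>0$.

Suppose that $\gamma_1,\gamma_2,\gamma_3$ is a solution. We construct vectors on which the action of $\gamma_j$ is forced, and show that this action is not self-adjoint.

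Let $\Gamma=\mathbb{Z}_2*\mathbb{Z}_2*\mathbb{Z}_2$, with generators $u_1,u_2,u_3$, unit $e$ and group von Neumann algebra $L(\Gamma)$. We expand $T\in\M\,\bar\otimes\,L(\Gamma)$ as $\sum_{h\in\Gamma}T_h\otimes h$. Each map $T\mapsto T_h$ is a contraction in $L^1$ and in $L^2$. The element
\[
A=\sum_{j=1}^3J_j\otimes u_j
\]
is a self-adjoint unitary of trace zero. It is free from $v$ because each $J_j$ is a $\D$-letter. So Step 2 applies to $H=v-A$. The elements $T_j=\gamma_j\otimes1-J_j\otimes u_j$ are positive, and $\sum_jT_j\le H-t_Q$.

\medskip
\emph{(a) The coefficients of $R$ are smooth at the edge.}
Take a term of (\ref{series}) with $\nu$ factors $A$ and $\nu'$ factors $x$. We have $|\nu-\nu'|\le1$, and there are at most four terms for each $\nu$. The coefficient of this term at $h$ is a sum of orthogonal words, one for each sequence with $u_{j_1}\cdots u_{j_\nu}=h$. Its squared $L^2$ norm is
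\[
g^2\beta^{2\nu}\|x\|_2^{2\nu'}\sum_{u_{j_1}\cdots u_{j_\nu}=h}p_{j_1}\cdots p_{j_\nu}\ \le\ g^2\beta^{2\nu}\|x\|_2^{2\nu'}\varrho^\nu,
\qquad \varrho=\Big\|\sum_jp_ju_j\Big\|.
\]
Kesten's theorem \cite{kes} states that convolution by a symmetric probability measure whose support generates a nonamenable group has norm less than one on $\ell^2$. Thus $\varrho<1$. This is the point at which two parties and three differ.

Since $\dot x$ is again a $v$-letter, differentiating a term costs only a factor $O(\nu+1)$ in the bound on its norm. So the series for $R_h$ defines a $C^1$ function with values in $L^2(\M)$ on a full neighbourhood of $\omega_*$. Put $\rho_h=\dot R_h(\omega_*)$.

The same applies to $Y=Rx(1+x)^{-1}$, the sum of the terms of (\ref{series}) that end in $x$. Only terms with $\nu$ at least the length $|h|$ contribute to $Y_h$. Hence, at $\omega_*$,
\begin{equation}\label{decay}
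\|Y_h\|_2+\|\dot Y_h\|_2\to0\qquad(|h|\to\infty).
\end{equation}

\emph{(b) The action of $\gamma_j$ is forced.}
For $\omega<\omega_*$ we have $0\le T_j\le H-z$, so $\|T_jR\|_2^2\le\|T_j\|\,\tau(RT_jR)\le\|T_j\|\,g$. By (\ref{R2}),
\[
\|T_j\dot R\|_1\le\dot z\,\|T_jR\|_2\|R\|_2\le\big(\|T_j\|\,g\,\dot g\,\dot z\big)^{1/2}\to0\qquad(\omega\uparrow\omega_*).
\]
Taking coefficients gives $\gamma_j\rho_h=J_j\rho_{u_jh}$. Consequently, for all $q,\chi\in\M$,
\begin{equation}\label{sym}
\ip{\rho_hq}{J_j\rho_{u_jh}\chi}=\ip{\rho_{u_jh}q}{J_j\rho_h\chi},
\end{equation}
because both sides equal $\ip{\rho_hq}{\gamma_j\rho_h\chi}$.

\medskip
\emph{(c) A consequence of (\ref{sym}).}
Fix $j$, let $l,l'$ be the other two indices, and choose
\[
q=\frac{P_l}{p_l}-\frac{P_{l'}}{p_{l'}},\qquad \chi=\dot x(\omega_*),\qquad \kappa(\omega)=\tau(x(\omega)\chi).
\]
Then $\tau(q)=0$ and $qJ_j=0$. Also $\dot\kappa(\omega_*)=\|\chi\|_2^2>0$, since $\dot x=0$ would force $v$ to be a scalar.

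Let $\cE$ be the closed span of the words that end in a $v$-letter, so that $Y_h\in\cE$. Let $\D^\circ$ be the space of $\D$-letters. The orthogonal decomposition
\[
L^2(\M)=\D\oplus\cE\oplus\cE\D^\circ
\]
is preserved by left multiplication by $J_j$. For $\xi,\xi'\in\cE$ and $d,d'\in\D^\circ$ we have $\ip{\xi d}{\xi'd'}=\ip\xi{\xi'}\tau(d^*d')$. From (\ref{series}),
\[
R=g+Y+\beta(g+Y)A=\big(g+\beta(g+Y)A\big)(1+x).
\]
Multiply the first form by $q$ and the second by $\chi$, noting that $(1+x)\chi-\kappa$ is a $v$-letter. This gives
\begin{align*}
R_hq&\in\ \D q+\Big(Y_hq+\beta\sum_iY_{hu_i}J_iq\Big),\\
R_{h'}\chi&\in\ \D+\cE+\Big(\kappa\beta\sum_iY_{h'u_i}J_i\Big),
\end{align*}
where the terms in parentheses lie in $\cE\D^\circ$. Differentiate both lines at $\omega_*$ and pair them through $J_j$. The components in $\D$ contribute nothing, as $qJ_j=0$. The term $\dot Y_hq$ contributes nothing, as $\tau(qJ_i)=0$. What remains is
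\begin{equation}\label{pair}
\ip{\rho_hq}{J_j\rho_{h'}\chi}=\sum_i\tau(qP_i)\,\big\langle\partial_\omega(\beta Y_{hu_i}),\,J_j\,\partial_\omega(\kappa\beta Y_{h'u_i})\big\rangle .
\end{equation}

For two families $U,U'$ indexed by $\Gamma$, put
\[
[U,U']_j(h)=\re\big(\ip{U_h}{J_jU'_{u_jh}}-\ip{U_{u_jh}}{J_jU'_h}\big),\qquad W_j=[\dot Y,Y]_j\ \text{ at }\omega_* .
\]
The bracket is real-bilinear and antisymmetric, so $[\partial_\omega(\beta Y),\partial_\omega(\kappa\beta Y)]_j=\dot\kappa\beta^2W_j$. Inserting (\ref{pair}) into the real part of (\ref{sym}) yields
\[
\dot\kappa\beta^2\big(W_j(hu_l)-W_j(hu_{l'})\big)=0\qquad(h\in\Gamma).
\]
So $W_j$ is invariant under right multiplication by $u_lu_{l'}$, which has infinite order. By (\ref{decay}), $W_j$ vanishes identically. This holds for each $j$.

\medskip
\emph{(d) The contradiction.}
For $\omega<\omega_*$ we have $(H-z)Y=x(1+x)^{-1}=1-g(v-\omega)=:S$. The coefficient at $e$ reads
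\[
\sum_jJ_jY_{u_j}=(v-z)Y_e-S .
\]
By (a), this identity and its derivative persist at $\omega_*$, where $\dot z=0$. Therefore
\[
\sum_jW_j(e)=\re\big(\ip{\dot S}{Y_e}-\ip{\dot Y_e}{S}\big).
\]
Here $S$ and $\dot S=g-\dot g(v-\omega)$ are functions of $v$. The projection of $Y_e$ onto the functions of $v$ is $gx=(v-\omega)^{-1}-g$. It follows that $\ip{\dot S}{Y_e}=-\dot g\,\tau(S)$ and $\ip{\dot Y_e}{S}=\dot g-g^2-\dot g\,\tau(S)$. Thus
\[
\sum_jW_j(e)=g^2-\dot g=-g^2\|x\|_2^2<0,
\]
which contradicts (c). This completes the proof of (i).

\medskip
\noindent\textbf{Step 4. Many parties: the lower bound.}
Let all $k$ fractions be $1/k$. From now on $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$. Put $K=2k$ and
\[
\lambda=\left(\frac{15}{8c(1+2G_a)k}\right)^{2/5},\qquad y=v-a,\qquad f=(\lambda-y)_+,\qquad F=f^\circ .
\]
The square-root edge gives $\tau(f)\sim\frac4{15}c\lambda^{5/2}$ and $\tau(f^2)\sim\frac{16}{105}c\lambda^{7/2}$. Hence
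\begin{equation}\label{scales}
\theta:=K\tau(f)\to\frac1{1+2G_a},\qquad \epsilon^2:=K\tau(f^2)\sim\frac{4\lambda}{7(1+2G_a)},\qquad
\lambda-\Big(G_a+\frac12\Big)\epsilon^2\sim\frac57\lambda .
\end{equation}
In particular $\epsilon$ is of order $k^{-1/5}$.

Let $e_\alpha$ be the $K$ projections $(P_j\pm J_j)/2$, and let $\bar\alpha$ be obtained from $\alpha$ by reversing the sign. Since $\sum_\alpha e_\alpha^\circ=0$,
\[
X:=K\sum_\alpha e_\alpha Fe_{\bar\alpha}=k\sum_j(P_jfP_j-J_jfJ_j)=F+X_1,\qquad X_1=K\sum_\alpha e_\alpha^\circ Fe_{\bar\alpha}^\circ .
\]
Freeness gives $\|X_1\|_2^2\le\|X\|_2^2=K\|F\|_2^2\le\epsilon^2$. As $\|F\|\le\lambda$, Lemma 1(b) gives $\|X\|,\|X_1\|=O(\epsilon)$.

Let $X_n$ be the matrix given by the second expression for $X$, with $V_n$ in place of $v$. It is real, symmetric and block diagonal, and it anticommutes with $J$. Therefore
\[
\gamma=(1+X_n^2)^{1/2}-X_n=|X_n+J|-X_n
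\]
is real and block diagonal, and $J\le\gamma\le1-X_n+X_n^2/2$. By strong convergence,
\begin{equation}\label{mlow}
m^-\ge t_C+\min{\rm spec}\,(y+X-X^2/2).
\end{equation}

Let $\psi\in L^2(\M)$ be a unit vector and put $\zeta=\|Q\psi\|\ge\|(1-Q')\psi\|$. The words in $X_1$ begin and end with $\D$-letters, so $Q'X_1Q'=0$ and $\|X_1Q'\|=\|X_1\|_2\le\epsilon$. Hence
\[
\ip\psi{X_1\psi}\ge-2\epsilon\zeta-O(\epsilon)\zeta^2,\qquad
\|X\psi\|^2\le\big(\lambda+\epsilon+O(\epsilon)\zeta\big)^2\le\epsilon^2+O(\epsilon^3)+O(\epsilon)\zeta^2 .
\]
Next, $y+F=\lambda-\tau(f)+(y-\lambda)_+$. The trace of $((y-\lambda)_++\lambda^{5/4})^{-1}$ tends to $G_a$: the region $y\le2\lambda$ contributes $O(\lambda^{1/4})$, and elsewhere the integrand is dominated by $2/y$. Lemma 1(a) then gives $(y-\lambda)_+\ge(G_a^{-1}-o(1))Q-\lambda^{5/4}$. Altogether, uniformly in $\psi$,
\begin{align*}
\ip\psi{(y+X-X^2/2)\psi}&\ge\lambda+(G_a^{-1}-o(1))\zeta^2-2\epsilon\zeta-\tfrac12\epsilon^2-o(\lambda)\\
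&\ge\lambda-(G_a+\tfrac12)\epsilon^2-o(\lambda).
\end{align*}
With (\ref{scales}) and (\ref{mlow}), this is the lower bound in (iii).

\medskip
\noindent\textbf{Step 5. Many parties: the upper bound.}
Let $\gamma=\sum_j\gamma_j$ solve (\ref{limit}) with $t=m_\infty$, and write $E(T)=\sum_jP_jTP_j$. Take $Z\ge0$ in $\M$ and put $B=E(Z)$. Apply $\gamma\ge\pm J$ against the positive elements $B^{1/2}(1\pm J)B^{1/2}/2$ and add. This gives
\[
\tau(\gamma Z)=\tau(\gamma B)\ge\tau(B^{1/2}JB^{1/2}J)=\tau(Z)-\tfrac12\|B^{1/2}-JB^{1/2}J\|_2^2 .
\]
Since $v-m_\infty\ge\gamma$, we obtain
\begin{equation}\label{witness}
(m_\infty-t_C)\,\tau(Z)\le\tau(Zy)+\tfrac12\|B^{1/2}-JB^{1/2}J\|_2^2 .
\end{equation}

Fix $\sigma>0$, on which the constants below may depend. We choose
\[
D=(y+\sigma)^{-1},\qquad g_\sigma=\tau(D),\qquad Z_0=f/\tau(f),\qquad Z=(1-DX_1)Z_0(1-X_1D).
\]
The element $X_1$ is orthogonal to the functions of $v$. Hence $\tau(Z)\ge1$ and
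\begin{equation}\label{energy}
\tau(Zy)=\tau(Z_0y)+\tau(yD^2)\|X_1\|_2^2\le\lambda-\epsilon^2/\theta+g_\sigma\epsilon^2 .
\end{equation}

To compute $B$, note that $\|Z_0\|_2=O(\epsilon\sqrt k)$, and that $\|E(Z_0^\circ)\|=O(\epsilon)$ by Lemma 1(b). Suppose $T$ is in the span of the words beginning with a $v$-letter. Then so is $TP_j$, and
\begin{equation}\label{small}
\|E(T)\|_2^2=\sum_j\|P_jTP_j\|_2^2=\frac1k\sum_j\|TP_j\|_2^2=\frac1k\|T\|_2^2 .
\end{equation}
By taking adjoints, the same holds for words ending with a $v$-letter.

The terms of $Z$ linear in $X_1$ come from
\[
DX_1Z_0=g_\sigma X_1+D^\circ X_1Z_0+g_\sigma X_1Z_0^\circ .
\]
The last two summands have $L^2$ norm $O(\epsilon^2\sqrt k)$, and (\ref{small}) applies to both. Also $E(X_1)=X-E(F)$. So $E(DX_1Z_0)=g_\sigma X+O(\epsilon^2)$ in $L^2$.

For the quadratic term put $N=X_1Z_0^\circ X_1$, so that $\|N\|_2=O(\epsilon^3\sqrt k)$ and
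\[
DX_1Z_0X_1D=DX_1^2D+D^\circ ND+g_\sigma ND^\circ+g_\sigma^2N .
\]
The first summand has norm $O(\epsilon^2)$. By (\ref{small}), the images of the next two under $E$ are $O(\epsilon^3)$ in $L^2$. For the last, $\|N-XZ_0^\circ X\|_2=O(\lambda\epsilon\|Z_0\|_2)=O(\epsilon^{3/2})$, while $E(XZ_0^\circ X)=XE(Z_0^\circ)X$ has norm $O(\epsilon^3)$. We conclude that
\[
\|B-B_0\|_2=o(\epsilon),\qquad\text{where}\quad B_0=E(Z_0)-2g_\sigma X .
\]
Moreover $\|B_0-1\|=O(\epsilon)$ and $B_0-JB_0J=2(\theta^{-1}-2g_\sigma)X$.

For operators $C\ge\delta\ge0$ and $C'\ge\delta'>0$, the joint spectral measure of left and right multiplication gives
\[
\|C^{1/2}-C'^{1/2}\|_2\le\frac{\|C-C'\|_2}{\sqrt\delta+\sqrt{\delta'}} .
\]
Apply this to the pairs $(B,B_0)$ and $(B_0,JB_0J)$. The result is
\[
\|B^{1/2}-JB^{1/2}J\|_2\le|\theta^{-1}-2g_\sigma|\,\epsilon+o(\epsilon).
\]
Now (\ref{witness}) and (\ref{energy}) give
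\[
m_\infty-t_C\le\lambda-\Big[\theta^{-1}-g_\sigma-\tfrac12(\theta^{-1}-2g_\sigma)^2\Big]\epsilon^2+o(\lambda).
\]
As $k\to\infty$ and then $\sigma\downarrow0$, the bracket tends to $G_a+\frac12$. With Lemma 3 and (\ref{scales}), this proves (iii).

Finally, if $p_1=0$, then for every $k$ the parties can be merged into $k$ groups with limiting fractions $1/k$. Part (iii) gives $m^+\le t_C$, which completes (ii). \qed
\medskip

For the Marchenko-Pastur law the thresholds are explicit. Put
\begin{equation}\label{sq}
\eta=\frac{2+r-\sqrt{r^2+8r}}2,\qquad s_Q=\frac{1+\eta}{2\eta^{3/2}},\qquad s_C=\frac1{(1-\sqrt r)^2}.
\end{equation}

\noindent\textbf{Corollary.} \textit{Let $V_n$ be the Wishart matrix of Theorem A. Each of the following holds with probability tending to one.}
\begin{enumerate}[(a)]
\item \textit{If $s<s_Q$, then $V_n$ is not a state. If $s>s_Q$, it is a state and is separable across any prescribed bipartition.}
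\item \textit{For a fixed number $k\ge3$ of parties with positive limiting fractions, there is a deterministic $s'>s_Q$ such that, if $s_Q<s<s'$, the state is separable across every cut between the parties but is not fully separable.}
\item \textit{If the largest party holds $o(n)$ modes, the state is fully separable for $s>s_C$ and is not fully separable for $s_Q<s<s_C$.}
\end{enumerate}

\noindent\textit{Proof.} By (\ref{mp}), $z=s/(1+rsg)-1/\beta$ with $g=\beta/(1-\beta^2)$. The function $\omega(g)$ in (\ref{mp}) increases up to $g=G_a=1/(s\sqrt r(1-\sqrt r))$ and decreases afterwards, while $\beta$ increases with $g$. So the supremum in (\ref{tq}) may be taken over all $\beta\in(0,1)$. It follows that $t_Q$ has the sign of
\[
\max_{0<\beta<1}\Big(\beta-\frac{r\beta}{1-\beta^2}\Big)-\frac1s .
\]
The maximum occurs where $(1-\beta^2)^2=r(1+\beta^2)$, that is, at $\beta^2=\eta$. Its value is $1/s_Q$. This gives (a).

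At $s=s_Q$, part (i) of the Theorem gives $m^+<0$ for the partitions in (b). This persists for nearby $s$ because the margin is Lipschitz, and (a) applies to each of the finitely many cuts. Part (c) is part (ii) of the Theorem. \qed
\medskip

For the ratio $r=1/2$ considered in \cite{cgs}, we have $\eta=(5-\sqrt{17})/4$, so $s_Q\approx5.94$ and $s_C=6+4\sqrt2\approx11.66$. The normalization used there corresponds to $s=2$, for which a large Wishart matrix violates the uncertainty relation.

The Theorem also applies to the ensemble of \cite{lns} in its large-$n$ normalization. That matrix is a GOE matrix shifted to the boundary of the uncertainty relation, so it differs by $o(1)$ in norm from a regular ensemble with $t_Q=0$. With probability tending to one, any fixed positive amount of isotropic noise makes it separable across a prescribed bipartition. For three parties with positive fractions, the noise needed for full separability stays bounded away from zero.

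\section{Conclusion}

For a covariance matrix with uniformly random eigenvectors, the limiting eigenvalue distribution decides bipartite separability through the sign of $t_Q$. For the Marchenko-Pastur law the criterion is $s>s_Q$. Bipartite PPT entanglement is thus confined to a window of vanishing width, in contrast with random states in finite dimensions. With three parties, entanglement that no bipartite test detects is typical in a window of positive width. With many small parties, it fills the whole range between the uncertainty relation and classicality.

Two questions remain open here. When $p_1>0$ and $p_1+p_2<1$, we have shown that $t_C<m^-\le m^+<t_Q$, but we have not shown that $m^-=m^+$ or found a formula for either. We have also not determined the probability of separability exactly at a threshold.

\end{document}
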